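\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\mathbbm{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
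\newcommand{\FT}{\operatorname{FT}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\varepsilon}
\newcommand{\inv}{^{-1}}

\title{The adjunction inequality for Khovanov-Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the concordance invariants of $\gl_N$ Khovanov-Rozansky homology satisfy the adjunction inequality in connected sums of $\CPb$, for every $N$ and over every field. In particular, none of them can detect an exotic Gluck twist. The main tool is Serre duality for Soergel bimodules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rasmussen's invariant $s$ \cite{Ras} bounds the slice genus of a knot from below. Freedman, Gompf, Morrison and Walker \cite{FGMW} proposed to detect an exotic 4-sphere by finding a knot which is slice in a homotopy ball and has $s\neq 0$. Manolescu, Marengon, Sarkar and Willis \cite{MMSW} showed that this cannot succeed for Gluck twists. They deduced this from an adjunction inequality for null-homologous surfaces in $\#^k\CPb$, which Ren \cite{Ren} extended to all homology classes. Ren's calculation is one of the inputs to the detection of exotic 4-manifolds by Khovanov homology \cite{RenW}.

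The $\gl_N$ homology of Khovanov and Rozansky \cite{KR} supplies many more invariants of this kind. Lobb \cite{Lobb} and Wu \cite{Wu1} defined analogues $s_N$ of $s$, Lewark \cite{Lew} showed that they are not determined by $s$, and Lewark and Lobb \cite{LL} obtained further invariants by varying the potential. The arguments of \cite{MMSW,Ren} are specific to $N=2$. As far as we know, the adjunction inequality has remained open for every $N\geq 3$, even for null-homologous surfaces and complex coefficients.

In this paper, we prove it in general. Fix $N\geq 2$, and set
\[
A:=\Z[r_1,\ldots,r_N],\qquad A_\circ:=A[(r_i-r_j)\inv : i\neq j],\qquad \deg r_i=2 .
\]
Let $C(L)$ be the equivariant $\gl_N$ complex of an oriented link $L$, and let $H(L)$ be its homology. Over $A_\circ$ the homology is a sum of free modules of rank one, indexed by the colorings of the components of $L$ by $1,\ldots,N$. We write $\xi^{(l)}$ for the part of a class $\xi$ in which every component has color $l$. Given a field $\k$ and distinct elements $\zeta_1,\ldots,\zeta_N\in\k$, specialize $r_i\mapsto\zeta_ih$ and define
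\[
s_\zeta(L):=1+\frac{1}{N-1}\min\big\{\deg\xi \ :\ \xi\in H(C(L)\otimes_A\k[h])\text{ homogeneous},\ \xi^{(1)}\neq 0\big\}.
\]
For knots, with $\k=\C$ and $\zeta$ the $N$-th roots of unity, this is $s_N$, normalized to equal $2$ on the right-handed trefoil. For $N=2$ it is $s$, extended to links as in \cite{BW}.

Let $\Sigma$ be a smooth oriented cobordism from $L_0$ to $L_1$ in $(S^3\times[0,1])\#^k\CPb$, and let $d_1,\ldots,d_k$ be its intersection numbers with the exceptional spheres. Put $[\Sigma]^2=-\sum d_j^2$ and $|[\Sigma]|=\sum|d_j|$, and set
\[
D(\Sigma):=-\chi(\Sigma)-[\Sigma]^2-|[\Sigma]| .
\]

\begin{theorem}\label{thm:main}
If every component of $\Sigma$ meets $L_1$, then for all $N$, $\k$ and $\zeta$ one has
\[
s_\zeta(L_1)\leq s_\zeta(L_0)+D(\Sigma).
\]
\end{theorem}

\begin{remark}
For example, suppose that $L_1$ is obtained from $L_0$ by a right-handed full twist on any number of strands whose algebraic count is $d$. Then $s_\zeta(L_1)\leq s_\zeta(L_0)+d^2-|d|$.
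\end{remark}

\subsection{A reformulation}

The inequality is the shadow of a statement about complexes over $\Z$, in which no choice of $\k$ or $\zeta$ appears.

\begin{theorem}\label{thm:chain}
If every component of $\Sigma$ meets $L_1$, there is a chain map $f:C(L_0)\to C(L_1)$ of degree $(N-1)D(\Sigma)$ such that $f(\xi)^{(l)}$ is a unit multiple of $\xi^{(l)}$ for all $\xi$ and $l$. If $L_0$ and $L_1$ are knots, then $f$ is a homotopy equivalence over $A_\circ$, and it can be chosen to commute with the dot at a base point.
\end{theorem}

Hence the inequality also holds for all the reduced and unreduced invariants of Lewark and Lobb; see Corollary \ref{cor:LL}.

As in \cite{MMSW,Ren}, everything comes down to one family of links. Let $T_{p,q}$ be the positive torus link $T(n,n)$ with $q$ of its $n=p+q$ components reversed. We always assume that $d:=p-q\geq 0$.

\begin{theorem}\label{thm:torus}
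There is a class $\theta\in H(T_{p,q})$ of degree $(N-1)(d^2-d-n)$ such that $\theta^{(l)}$ is a generator for every $l$. This degree is the least possible, and $s_\zeta(T_{p,q})=d^2-2p+1$.
\end{theorem}

For $N=2$ the last formula is Ren's theorem. The evident cobordisms only produce such a class in a degree larger by $2q(N-1)$, so $\theta$ has to come from somewhere else.

\subsection{Gluck twists}

If $X$ is the Gluck twist of a 2-knot, then $X\#\CP\cong\CP$ and $X\#\CPb\cong\CPb$ (see \cite{GS,MMSW}). So the following applies to it.

\begin{corollary}\label{cor:gluck}
Let $X$ be a homotopy 4-sphere with $X\#^k\CP\cong\#^k\CP$ and $X\#^k\CPb\cong\#^k\CPb$ for some $k$. If a knot $K$ bounds a smooth disc in $X\smallsetminus B^4$, then $C(K)$ has the complex of the unknot as a homotopy summand, and the complementary summand is contractible over $A_\circ$. In particular $s_\zeta(K)=0$ for all $N$, $\k$ and $\zeta$.
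\end{corollary}

We prove nothing about homotopy spheres which do not dissolve in this way.

\subsection{Soergel bimodules}

The class $\theta$ comes from the full twist $\FT$ on $m=p+(N-1)q$ parallel strands. Gorsky, Hogancamp, Mellit and Nakagane \cite{GHMN} discovered that $\FT\inv$ is a Serre functor for Soergel bimodules. We use this duality to turn Hochschild cohomology classes into maps $\one\to\FT$. The outcome is best stated for curved complexes, where $\End(\one)=\Z[x_1,\ldots,x_m,y_1,\ldots,y_m]$ and there is a splitting map $\psi:\FT\to\one$ (see \S\ref{subsec:curved}). The group $S_m$ permutes the $x_i$ and the $y_i$ simultaneously.

\begin{theorem}\label{thm:transfer}
For every monomial $\phi\in\Z[x,y]$ there is a homogeneous closed morphism of curved complexes $\alpha_\phi:\one\to\FT$ such that
\[
\psi\circ\alpha_\phi=\pm\sum_{w\in S_m}\sgn(w)\,w(\phi).
\]
\end{theorem}

\begin{remark}
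In characteristic zero, Theorem \ref{thm:transfer} follows from the computation of $\Hom(\one,\FT)$ by Gorsky and Hogancamp \cite{GH}, who also introduced the curved complexes. The maps which we need have the degrees of the eigenmaps of Elias and Hogancamp \cite{EH}. Serre duality gives a construction which requires no computation of $\Hom(\one,\FT)$ and works over $\Z$. It is modeled on the transfer in Hochschild cohomology \cite{Lin}.
\end{remark}

\subsection{Remark on conventions}

The word ``degree'' refers to the internal grading, in which a dot has degree $2$, unless we say ``homological degree''. The shift $(1)$ lowers degrees by one and acts on Euler characteristics by $v$. The symbol $\Hom$ denotes morphisms of all degrees, and for complexes it denotes the hom complex. Tensor products are written by juxtaposition.

\section{Decategorified story}

Fix $p\geq q\geq 0$. Throughout the paper $n=p+q$, $d=p-q$, $m=p+(N-1)q$, and $\mu$ is the partition $(p,q,\ldots,q)$ of $m$ with $N$ rows. We divide $m$ strands into $p$ single strands and $q$ \emph{blocks} of $N-1$ consecutive strands.

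\subsection{Ribbon twists}

Let $V$ be the vector representation of $U_v(\gl_N)$. The ribbon twist acts on the irreducible representation $V_\lambda$ by $v^{C(\lambda)}$, where $C(\lambda)=\sum_i\lambda_i(\lambda_i+N+1-2i)$. Let $P_N$ be the link invariant associated to $V$, corrected by the factor $v^{-N\cdot\mathrm{writhe}}$.

The Hecke algebra acts on $V^{\otimes m}$, with generators acting by $-v$ on $S^2V$ and by $v\inv$ on $\Lambda^2V$. Its full twist $\mathrm{ft}$ acts on the isotypic component of a partition $\nu$ by $v^{2\ct(\nu)}$, where $2\ct(\nu)=C(\nu)-Nm$ is twice the sum of the contents of $\nu$. Let $\pi$ be the projector onto $V^{\otimes p}\otimes(\Lambda^{N-1}V)^{\otimes q}$, and write $\operatorname{tr}_v$ for the quantum trace.

\begin{lemma}\label{lem:shift}
We have $\operatorname{tr}_v(\mathrm{ft}\cdot\pi)=v^\sigma P_N(T_{p,q})$, where $\sigma=2\ct(\mu)+(N-1)(d^2-d)$.
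\end{lemma}

\begin{proof}
Write $\bar\nu=\nu-(q,\ldots,q)$. Since $\Lambda^{N-1}V\cong V^*\otimes\det$, the multiplicity $m_\nu$ of $V_\nu$ in the image of $\pi$ is also the multiplicity of $V_{\bar\nu}$ in $V^{\otimes p}\otimes(V^*)^{\otimes q}$. The ribbon twist on the latter has writhe $d^2$, and its closure is $T_{p,q}$. Therefore
\[
\operatorname{tr}_v(\mathrm{ft}\cdot\pi)=\sum_\nu m_\nu v^{2\ct(\nu)}\dim_vV_\nu,\qquad
P_N(T_{p,q})=\sum_\nu m_\nu v^{C(\bar\nu)-Nd^2}\dim_vV_\nu .
\]
The difference $C(\nu)-C(\bar\nu)=2qm-Nq^2$ does not depend on $\nu$, so the two sums differ by a power of $v$. We find it by taking $\nu=\mu$, for which $\bar\mu=(d,0,\ldots,0)$ and $C(\bar\mu)=d(d+N-1)$.
\end{proof}

\subsection{A determinant}

Let $\Delta_\mu=\det(x_k^iy_k^j)$ be the determinant of Garsia and Haiman \cite{GaH}. Its rows are indexed by $1\leq k\leq m$, and its columns by the pairs $(i,j)$ with $0\leq i<N$ and $0\leq j<\mu_{i+1}$. It is the antisymmetrization of a monomial. As a polynomial it has degree $c:=\sum_i\binom{\mu_i}{2}$ in $y$ and degree $c-\ct(\mu)$ in $x$.

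For each color $l$, choose $\kappa_l:\{1,\ldots,m\}\to\{1,\ldots,N\}$ which equals $l$ on the single strands and maps each block bijectively to the complement of $l$. Thus $l$ is used $p$ times, and every other color is used $q$ times.

\begin{lemma}\label{lem:det}
Substitute $x_k=r_{\kappa_l(k)}$ in $\Delta_\mu$. The result is a unit of $A_\circ$ times the product of $y_k-y_{k'}$ over all $k<k'$ with $\kappa_l(k)=\kappa_l(k')$.
\end{lemma}

\begin{proof}
The Lagrange polynomials $e_1(x),\ldots,e_N(x)$ for the nodes $r_1,\ldots,r_N$ are an $A_\circ$-basis of the polynomials of degree less than $N$. So for $j<q$ we may replace the columns $x^iy^j$ by the columns $e_{l'}(x)y^j$. For $l'\neq l$, these $q$ columns are supported on the $q$ rows of color $l'$. On the remaining $p$ rows, the remaining columns are $1,y,\ldots,y^{p-1}$. The matrix is now block triangular, with Vandermonde blocks.
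\end{proof}

\section{Background}

\subsection{Soergel bimodules}\label{subsec:soergel}

Let $R=\Z[x_1,\ldots,x_m]$ and $R_\circ=R[(x_i-x_j)\inv: i\neq j]$. Let $\HC$ be the diagrammatic category of Bott-Samelson bimodules for $S_m$ over $\Z$ \cite{EKh,EW}, closed under shifts and finite direct sums. It is generated by objects $B_i$. The modules $\Hom(B_i,\one)$ and $\Hom(\one,B_i)$ are generated by the dots $b_i$ and $b_i^*$, and $b_ib_i^*=x_i-x_{i+1}$. The complexes
\[
F_i=[\underline{B_i}\xrightarrow{b_i}\one(1)],\qquad F_i\inv=[\one(-1)\xrightarrow{b_i^*}\underline{B_i}]
\]
satisfy the braid relations up to homotopy \cite{EKr}; the underlined terms have homological degree zero. For $w\in S_m$, let $F_w$ be the complex of the positive lift of $w$, and set $E_w=F_{w\inv}\inv$ and $\FT=F_{w_0}F_{w_0}$. We use the following facts.

\begin{enumerate}
\item[(H1)] \cite{EW} The category $\HC$ is pivotal, and its duality $X\mapsto X^\vee$ exchanges the left and right actions of $R$. Morphism spaces are free of finite rank for either action. The two actions agree on symmetric polynomials.
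\item[(H2)] \cite{LW,ARV} The complex $\Hom(F_u,E_w)$ is homotopy equivalent to $R$ if $u=w$, and is contractible otherwise. The complex $\Hom(F_u,F_w)$ is contractible unless $u\leq w$. Each of the families $\{F_w\}$ and $\{E_w\}$ generates $\KC^b(\HC)$ under shifts and cones.
\item[(H3)] \cite{EW} After tensoring with $R_\circ$ and splitting idempotents, every object is a direct sum of shifts of objects $Q_w$, where $Q_1=\one$, $Q_uQ_w\cong Q_{uw}$ and $\Hom(Q_u,Q_w)=\delta_{u,w}R_\circ$. On $Q_w$ the left action of $x_{w(j)}$ equals the right action of $x_j$.
\end{enumerate}

The identity of $B_i$ defines a chain map $\psi_i:F_i\to F_i\inv$, which is a homotopy equivalence over $R_\circ$. Applying these maps to all crossings of the first factor of $\FT=F_{w_0}F_{w_0}$ gives the \emph{splitting map} $\psi:\FT\to\one$. By (H2) we have $\Hom(\FT,\one)\simeq R$. The map $\psi$ has degree zero and is invertible over $R_\circ$, so it is a generator. In particular, up to sign and homotopy it does not depend on the reduced word for $w_0$.

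\begin{lemma}\label{lem:wall}
If $\beta:\one\to\FT$ is a chain map of homological degree zero, then $\psi\beta\in R$ is divisible by $x_i-x_{i+1}$ for each $i$.
\end{lemma}

\begin{proof}
Use a reduced word which begins with $i$, and apply $\psi_i$ last. This factors $\psi$ as $\FT\to F_iF_i\to F_i\inv F_i\simeq\one$. Now tensor with $F_i\inv$ on the right. We find that multiplication by $\psi\beta$ on $F_i\inv$ is homotopic to a map which factors through $F_i$. Such a map vanishes in homological degree $-1$. Hence $\psi\beta=h\circ b_i^*$ for some $h:B_i\to\one$, and $h$ is a multiple of $b_i$.
\end{proof}

\subsection{Curved complexes}\label{subsec:curved}

Consider a graded additive category with natural endomorphisms $z_1,\ldots,z_m$ of degree $2$. Let $y_1,\ldots,y_m$ be variables of degree $-2$ and homological degree $2$. Following \cite{GH}, a \emph{curved complex} is a bounded sequence of objects $X$ together with $\delta\in\End(X)[y]$, of degree $0$ and homological degree $1$, such that $\delta^2=\sum_iz_iy_i$. Morphisms form the complex $\Hom(X,X')[y]$, with differential $[\delta,-]$. Setting $y=0$ gives an ordinary complex, of which $(X,\delta)$ is a \emph{lift}.

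\begin{lemma}\label{lem:lift}
Let $X,X'$ be bounded complexes.
\begin{enumerate}
\item If each $z_i$ is null-homotopic on $X$ and $H^{<0}\End(X)=0$, then $X$ has a lift.
\item Suppose that $X,X'$ have lifts and $H^{<0}\Hom(X,X')=0$. Then every chain map $X\to X'$ of homological degree zero lifts to a closed morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Solve for the coefficients order by order in $y$. In (1) the linear terms are the given homotopies, and the obstructions of order $k\geq2$ lie in $H^{2-2k}\End(X)$. In (2) the obstructions of order $k\geq1$ lie in $H^{1-2k}\Hom(X,X')$. The process stops because the complexes are bounded.
\end{proof}

In $\HC$ we let $z_i$ be the left action of $x_i$ minus its right action. Tensor products and duals of curved complexes are then curved complexes. The object $\one$ is curved with $\delta=0$, and its endomorphism complex is $R[y]$ with zero differential. Since $\FT$ is invertible we have $\End(\FT)\simeq R$, and since the full twist is a pure braid each $z_i$ is null-homotopic on it. By Lemma \ref{lem:lift}, both $\FT$ and $\psi$ have lifts. We fix these and denote them by the same symbols.

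\subsection{Khovanov-Rozansky homology}

We use the construction by foams \cite{QR,RW,ETW,MWW}. It assigns a graded free $A$-module $\FC(\Gamma)$ to a closed web $\Gamma$ with edges labeled by $1,\ldots,N$, and a bounded complex $C(D)$ to a diagram $D$ of a knotted web. Links have all labels equal to $1$. We recall the properties that we need.

\begin{enumerate}
\item[(K1)] A circle is assigned $A[x]/\prod_i(x-r_i)$, with $1$ in degree $1-N$. A positive crossing is assigned a two-term complex, from the web with a 2-labeled edge shifted by $(-N)$ to the oriented smoothing shifted by $(1-N)$. The smoothing has homological degree zero. The Euler characteristic of $C(L)$ is $P_N(L)$, and split unions go to tensor products. A cobordism $\Sigma\subset S^3\times[0,1]$ induces a chain map of degree $-(N-1)\chi(\Sigma)$.
\item[(K2)] Up to homotopy equivalence and an overall shift, $C(D)$ is unchanged by Reidemeister moves, by sliding a vertex past a strand, by twisting a vertex, and by changing a crossing which involves an $N$-labeled edge. The MOY relations lift to isomorphisms. See also \cite{Wu2}.
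\item[(K3)] There is a graded monoidal functor from $\HC$ to webs and foams on $m$ upward strands \cite{MV,QR}. It sends $B_i$ to the web with a 2-labeled edge, the $x_i$ to dots, and $F_i$ to a shift of the positive crossing. Euler characteristics of closures are quantum traces.
\item[(K4)] A \emph{coloring} of $D$ assigns a $k$-element subset of $\{1,\ldots,N\}$ to each edge labeled $k$, with disjoint unions at the vertices. Over $A_\circ$, the complex $C(D)$ is homotopy equivalent to a sum of free modules of rank one indexed by the colorings \cite{Gor,RoW}. A dot on a 1-labeled edge of color $l$ acts by $r_l$. The equivalences in (K2) preserve colors outside the region of the move. The map induced by a link cobordism is a sum, over the colorings of its components, of isomorphisms between the corresponding summands at the two ends.
\end{enumerate}

Consider the image of $F_i$ over $A_\circ$. If the two incoming strands have the same color, then $B_i$ becomes zero and only $\one(1)$ is left. Otherwise $b_i$ cancels $\one(1)$, and a summand of $B_i$ is left. So for the image of the Rouquier complex of a positive braid, the homological degree of a coloring is the number of crossings between strands of equal color. In the normalization (K1), the constant colorings of any link have homological degree zero.

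Finally, (K4) has the following consequence. If every component of a cobordism in $S^3\times[0,1]$ meets its outgoing end, then the induced map $f$ satisfies
\begin{equation}\label{eq:mono}
f(\xi)^{(l)}=(\text{unit})\cdot\xi^{(l)},
\end{equation}
because only the constant coloring of the surface contributes.

\section{Serre duality}

In this section we prove Theorem \ref{thm:transfer}. We first recall the duality of \cite{GHMN} in the form that we need. The argument is theirs, and we include it because our coefficients are integral. See \cite{San} for other Coxeter groups.

For a bimodule $M$, let $M^*$ denote its dual with respect to the right action of $R$.

\begin{proposition}\label{prop:serre}
For $U,X\in\HC$ there is a quasi-isomorphism $\Hom(U,\FT\inv X)\to\Hom(X,U)^*$ of degree zero, natural in $U$ and $X$.
\end{proposition}

\begin{proof}
The complex $\Hom(\one,\FT\inv)\simeq\Hom(F_{w_0},E_{w_0})$ lives in homological degrees $\leq0$, and its cohomology is $R$ in homological degree zero. Composition followed by projection to this cohomology defines a natural chain map
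\[
\Hom(U,\FT\inv)\to\Hom_R(\Hom(\one,U),R)
\]
for all bounded complexes $U$. It is a quasi-isomorphism for $U=\one$. For $U=E_w$ with $w\neq1$, the target is contractible by (H2). So is the source, since it is equivalent to $\Hom(E_wF_{w_0},E_{w_0})\simeq\Hom(F_{ww_0},E_{w_0})$. The $E_w$ generate, so the map is always a quasi-isomorphism.

Replacing $U$ by $UX^\vee$ gives the statement with the dual taken for the left action. The ring $R$ is a Frobenius extension of $R^{S_m}$, and the two actions agree on $R^{S_m}$. Hence both duals are naturally isomorphic to the same shift of the dual over $R^{S_m}$.
\end{proof}

\subsection{The diagonal}

Let $\BC$ be the graded additive category generated by symbols $X\boxtimes X'$ with $X,X'\in\HC$, where
\[
\Hom(U\boxtimes U',X\boxtimes X')=\Hom(U,X)\otimes_R\Hom(U',X').
\]
The tensor product identifies the right action on the first factor with the left action on the second, and we call this the \emph{middle} action. We let $z_i$ be the left action of $x_i$ on the first factor minus its right action on the second. The category $\HC$ acts on $\BC$ from the left, and $\BC$ has a duality $(X\boxtimes X')^\vee=X'^\vee\boxtimes X^\vee$. The functor
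\[
\Pi:\BC\to\HC,\qquad X\boxtimes X'\mapsto XX',
\]
respects the left action, the duality and the $z_i$.

By a $\BC$-module we mean a contravariant functor to graded abelian groups. The \emph{diagonal} is the module
\[
\D(U\boxtimes U'):=\Hom(UU',\one)\cong\Hom(U,U'^\vee).
\]

\begin{lemma}\label{lem:perfect}
There is a bounded complex $P$ in $\BC$ with a quasi-isomorphism $\Hom(-,P)\to\D$.
\end{lemma}

\begin{proof}
By (H2), the complexes $F_u\boxtimes F_w$ generate $\KC^b(\BC)$, and they can be listed as $G_1,G_2,\ldots$ so that $\Hom(G_i,G_j)\simeq0$ for $i<j$. Moreover $\End(G_i)\simeq R$ by the middle action. Put $M_0=\D$, and let $M_j$ be the cone of the evaluation map
\[
\Hom(-,G_j)\otimes_RM_{j-1}(G_j)\to M_{j-1}.
\]
By (H1) and induction, $M_{j-1}(G_j)$ is a bounded complex of free $R$-modules of finite rank. So the source is represented by a bounded complex in $\BC$. Also $M_j$ is acyclic on $G_1,\ldots,G_j$. Thus the last $M_j$ is acyclic, and $\D$ is an iterated cone of representable complexes.
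\end{proof}

The complexes $\End(P)$ and $\Hom(\Pi P,\one)=\D(P)$ both compute $\operatorname{Ext}(\D,\D)$, so they have no negative cohomology. The $z_i$ act on $\D$ by zero. By Lemma \ref{lem:lift}, $P$ lifts to a curved complex, and the augmentation lifts to a closed morphism
\[
\e:\Pi P\to\one .
\]
Its dual is a closed morphism $\e^\vee:\one\to\Pi(P^\vee)$. Serre duality is what allows us to compose the two.

\begin{proposition}\label{prop:selfdual}
There is a closed morphism $\vartheta:P^\vee\to\FT P$ of curved complexes, of degree and homological degree zero, which is a homotopy equivalence at $y=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lift}, it is enough to prove that $\FT\inv P^\vee\simeq P$ as ordinary complexes. For this we check that $\FT\inv P^\vee$ is also a resolution of $\D$.

For $U\in\HC$, let $P_U$ be the complex in $\HC$ obtained from $P$ by the functor $X\boxtimes X'\mapsto X\otimes_R\Hom(U^\vee,X')$. Here $\Hom(U^\vee,X')$ is a free multiplicity module under its left action. For $Z\in\HC$, the augmentation gives a quasi-isomorphism
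\[
\Hom(Z,P_U)=\Hom(Z\boxtimes U^\vee,P)\to\D(Z\boxtimes U^\vee)=\Hom(Z,U).
\]
By Yoneda's lemma it comes from a homotopy equivalence $P_U\to U$, natural in $U$.

Next, Proposition \ref{prop:serre} and (H1) give natural maps
\begin{align*}
\Hom\big(U\boxtimes U',\FT\inv(X\boxtimes X')^\vee\big)
&=\Hom(U,\FT\inv X'^\vee)\otimes_R\Hom(U',X^\vee)\\
&\xrightarrow{\ \simeq\ }\Hom(X'^\vee,U)^*\otimes_R\Hom(U',X^\vee)\\
&\cong\Hom_R\big(\Hom(U^\vee,X'),\Hom(X,U'^\vee)\big)\\
&\cong\Hom\big(X\otimes_R\Hom(U^\vee,X'),U'^\vee\big).
\end{align*}
Apply this to the terms of $P$. We obtain natural quasi-isomorphisms
\[
\Hom(U\boxtimes U',\FT\inv P^\vee)\to\Hom(P_U,U'^\vee)\leftarrow\Hom(U,U'^\vee)=\D(U\boxtimes U').\qedhere
\]
\end{proof}

\subsection{Cohomology operators}

We now produce endomorphisms of $P$, by the method of Eisenbud \cite{Eis}. Define $\widetilde\BC$ in the same way as $\BC$, but with tensor products over $\Z$. Let $z'_j$ be the right action of $x_j$ on the first factor minus its left action on the second. By (H1), the $z_j'$ form a regular sequence on the morphism spaces of $\widetilde\BC$, and the quotient by them is $\BC$. Choose a homogeneous lift $\tilde\delta$ to $\widetilde\BC$ of the differential of $P$, and write
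\begin{equation}\label{eq:ops}
\tilde\delta^2=\sum_iz_iy_i-\sum_jz'_j\tilde t_j .
\end{equation}
Let $t_j\in\End(P)[y]$ be the image of $\tilde t_j$. It has the same degrees as $y_j$. Since $\tilde\delta$ commutes with its square, $\sum_jz_j'[\tilde\delta,\tilde t_j]=0$. By regularity, each $t_j$ is closed.

For a monomial $\phi=\prod_jx_j^{a_j}y_j^{c_j}$, define a closed endomorphism of $P$ by
\[
\hat\phi:=\prod_jx_j^{a_j}t_j^{c_j}.
\]
Here the $x_j$ act in the middle, and the product is taken in any fixed order.

To compute $\hat\phi$ we invert the roots. For a curved complex $Z$ in $\BC$, set $Z_w:=\Hom(Q_w\boxtimes Q_{w\inv},Z)[y]$. The $z_i$ vanish on $Z_w$. So it is an ordinary complex of free $R_\circ[y]$-modules, where $R_\circ$ acts by the common value of the two outer actions. By (H3) we have, naturally in $Z$,
\begin{equation}\label{eq:components}
\Hom(\one,\Pi Z)[y]\otimes_RR_\circ\cong\bigoplus_{w\in S_m}Z_w .
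\end{equation}

\begin{lemma}\label{lem:local}
On $P_w$, the map $\hat\phi$ is homotopic to multiplication by $w(\phi)$.
\end{lemma}

\begin{proof}
By (H3), the middle action of $x_j$ on $P_w$ is the outer action of $x_{w(j)}$. It remains to treat $t_j$. Apply $\Hom(Q_w\boxtimes Q_{w\inv},-)$ in $\widetilde\BC$ to the terms of $P$. This gives a free $(R_\circ\otimes_\Z R_\circ)[y]$-module on which $z_{w(j)}=z'_j$, and whose quotient by the $z_j'$ is $P_w$. On this module \eqref{eq:ops} becomes
\[
\tilde\delta^2=\sum_jz'_j\,(y_{w(j)}-\tilde t_j).
\]
Choose a basis, and so identify the module with $P_w\otimes_\Z R_\circ$. Then $\tilde\delta=\delta\otimes1+\sum_jz'_jh_j$ for some $h_j$, and $(\delta\otimes1)^2=0$. Comparing the two expressions for $\tilde\delta^2$ modulo products of two of the $z'_j$, we get $y_{w(j)}-t_j=[\delta,h_j]$ on $P_w$.
\end{proof}

\subsection{The transfer}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
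Let $\alpha_\phi$ be the composite
\[
\one\xrightarrow{\ \e^\vee\ }\Pi(P^\vee)\xrightarrow{\ \Pi\vartheta\ }\FT\,\Pi P\xrightarrow{\ \Pi\hat\phi\ }\FT\,\Pi P\xrightarrow{\ \e\ }\FT .
\]
It is closed, and it has the same degrees as $\phi$. Let $\vartheta':P^\vee\to P$ be $\vartheta$ followed by $\psi$. Then $\psi\alpha_\phi=\e\circ\Pi(\hat\phi\,\vartheta')\circ\e^\vee$. The maps $\hat\phi$ and $\vartheta'$ are defined in $\BC$, so they respect \eqref{eq:components}. Lemma \ref{lem:local} gives
\begin{equation}\label{eq:cw}
\psi\alpha_\phi=\sum_{w\in S_m}c_w\,w(\phi),
\end{equation}
where $c_w$ is the composite $R_\circ[y]\to(P^\vee)_w\to P_w\to R_\circ[y]$ of the components of $\e^\vee$, $\vartheta'$ and $\e$. The element $c_w$ is independent of $\phi$, and both of its degrees are zero. In particular it lies in $R_\circ$. We determine it in three steps.

First, the right hand side of \eqref{eq:cw} is a polynomial for every monomial $\phi$. By linearity it lies in $\Q[x,y]$ for every $\phi\in\Q[y]$. Fix a point $y^0\in\Q^m$ with distinct coordinates. Given $u\in S_m$, choose $\phi\in\Q[y]$ with $w(\phi)(y^0)=\delta_{u,w}$. Evaluating at $y^0$ shows that $c_u\in\Q[x]$. It has degree zero, so $c_u\in\Q$.

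Second, $c_1$ is a unit of $R_\circ$, and this may be checked at $y=0$. The map $P_1\to R_\circ$ is the localization of the quasi-isomorphism $\Hom(\one\boxtimes\one,P)\to\D(\one\boxtimes\one)=R$. The map $R_\circ\to(P^\vee)_1$ is its transpose. Finally, $\vartheta$ and $\psi$ are homotopy equivalences over $R_\circ$. Hence $c_1=\pm1$.

Third, let $\phi$ be a monomial in $x$ only. Then $\alpha_\phi$ has homological degree zero, so \eqref{eq:cw} vanishes on the hyperplane $x_i=x_{i+1}$ by Lemma \ref{lem:wall}. By linearity this holds for all $\phi\in\Q[x]$. Take a point whose stabilizer is $\{1,s_i\}$, and a polynomial $\phi$ supported at a single point of its orbit. This gives $c_w+c_{s_iw}=0$ for all $w$. We conclude that $c_w=c_1\sgn(w)$.
\end{proof}

\section{Torus links}

In this section we prove Theorem \ref{thm:torus}. The case $n=0$ is trivial, so we assume that $n>0$.

\subsection{The lower bound}

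\begin{lemma}\label{lem:lower}
If $\xi\in H(T_{p,q})$ is homogeneous and $\xi^{(l)}\neq0$ for some $l$, then
\[
\deg\xi\geq(N-1)(d^2-d-n).
\]
The same holds after specializing to $\k[h]$.
\end{lemma}

\begin{proof}
Two adjacent components of $T_{p,q}$ with opposite orientations bound an annulus disjoint from the other components. A saddle across this annulus replaces them by a split unknot. So $q$ saddles give a cobordism from $T_{p,q}$ to the split union $L$ of $T_{d,0}$ and $q$ unknots, and each of its components meets $L$. By \eqref{eq:mono}, the image of $\xi$ is a nonzero class of homological degree zero. Its degree is $\deg\xi+(N-1)q$.

The link $L$ has a diagram with $d(d-1)$ crossings, all positive, whose oriented smoothing has $d+q$ circles. By (K1), the term of $C(L)$ in homological degree zero lives in degrees at least $(N-1)(d^2-2d-q)$. The claim follows since $n=d+2q$.
\end{proof}

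\subsection{Reversing strands}

Let $B$ be the web on $m$ upward strands which merges each block into one edge labeled $N-1$ and then splits it again. For $X\in\HC$, let $G(X)$ be the result of applying $\FC$ to the closure of the web $XB$. By (K3), $G$ is a graded additive functor, and we extend it to complexes.

Let $\mathcal M$ be the set of monomials in the variables of the blocks in which the $i$-th variable of each block has exponent less than $i$. Put $e=q\binom{N-1}{2}$, so that
\[
\sum_{g\in\mathcal M}v^{e-\deg g}=([N-1]!)^q .
\]
The MOY isomorphism which removes the digons says that $G(\one)$ is a sum of copies, indexed by $\mathcal M$, of the module of $p$ circles labeled $1$ and $q$ circles labeled $N-1$. In particular $G(\one)$ is generated under the dots by one element $\mathbf 1$, and
\begin{equation}\label{eq:degone}
\deg\mathbf 1=-(N-1)n-e .
\end{equation}
Being a generator, $\mathbf 1$ has a generator as its component in the summand of every coloring.

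\begin{lemma}\label{lem:reverse}
Up to a homological shift, there is a homotopy equivalence
\[
G(\FT)\simeq\bigoplus_{g\in\mathcal M}C(T_{p,q})(\sigma+e-\deg g),
\]
with $\sigma$ as in Lemma \ref{lem:shift}. If a class corresponds to $(\theta_g)_{g\in\mathcal M}$, then its component for the coloring $\kappa_l$ is the image of $\sum_gg(r_{\kappa_l})\,\theta_g^{(l)}$ under a map of free $A_\circ$-modules of rank one.
\end{lemma}

\begin{proof}
The full twist on $m$ strands is a cable of the full twist on $n$ strands, followed by a full twist inside each block. Slide the splitting vertices of $B$ around the closure, and absorb the twists inside the blocks, using (K2). The result is the link $T(n,n)$ with $p$ components labeled $1$ and $q$ components labeled $N-1$, each of the latter carrying a small digon with $N-1$ edges. Removing the digons gives the sum over $\mathcal M$. The summand indexed by $g$ is included by opening the digons and multiplying by $g$.

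Next, we turn each component $K$ labeled $N-1$ into a component labeled $1$ with the opposite orientation. Add a split circle labeled $N$, which does not change the complex. By crossing changes and isotopy, move it to a parallel copy of $K$ with the opposite orientation. Let $\omega$ be the vertex which joins these two strands into one strand labeled $1$, oriented against $K$, and let $\omega^\dagger$ be its reflection. Both $\omega^\dagger\omega$ and $\omega\omega^\dagger$ are isomorphic to identity webs: these are cases of the square and digon relations in which a single term survives. Insert $\omega^\dagger\omega$, slide one of the two vertices once around $K$, and remove the resulting $\omega\omega^\dagger$. Doing this for all $q$ components produces $T_{p,q}$.

At the vertex $\omega$, the color of the strand labeled $1$ is the complement of the color of $K$. So by (K4), the coloring $\kappa_l$ goes to the constant coloring $l$. This proves the lemma up to an overall shift of the grading. The Euler characteristic of $G(\FT)$ is $([N-1]!)^q\operatorname{tr}_v(\mathrm{ft}\cdot\pi)$, and $P_N(T_{p,q})\neq0$. Hence Lemma \ref{lem:shift} determines this shift.
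\end{proof}

\subsection{The class $\theta$}

By Theorem \ref{thm:transfer}, there is a closed morphism $\alpha:\one\to\FT$ of curved complexes with $\psi\alpha=\pm\Delta_\mu$. It has homological degree $2c$ and degree $-2\ct(\mu)$. Let $\alpha_0$ be the chain map obtained by setting $y=0$.

\begin{proposition}\label{prop:unit}
For each $l$, the map $G(\alpha_0)$ induces an isomorphism between the summands of the coloring $\kappa_l$.
\end{proposition}

\begin{proof}
For $X\in\HC$, let $\Phi(X)\subset G(X)\otimes_AA_\circ$ be the submodule on which the left and right actions of $x_k$ on $X$ both equal $r_{\kappa_l(k)}$, for all $k$. It is a direct summand, because each dot satisfies $\prod_i(x-r_i)=0$. The functor $\Phi$ kills the $z_k$. Therefore it takes curved complexes to ordinary complexes of $A_\circ[y]$-modules.

We have $\Phi(\one)\cong A_\circ[y]$. At $y=0$, the complex $\Phi(\FT)$ is homotopy equivalent to the summand of $\kappa_l$. This is a free module of rank one. Any two strands cross twice in the full twist, so it lies in homological degree $2\sum_i\binom{\mu_i}{2}=2c$. By homological perturbation, $\Phi(\FT)$ is homotopy equivalent to a free $A_\circ[y]$-module of rank one with its generator in homological degree $2c$.

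Under this equivalence, $\Phi(\alpha)$ is multiplication by an element $u\in A_\circ$, since $\alpha$ also has homological degree $2c$. The map $\Phi(\psi)$ is multiplication by some $\varphi\in A_\circ[y]$. Thus $u\varphi=\pm\Delta_\mu(r_{\kappa_l},y)$. By Lemma \ref{lem:det}, one coefficient of this polynomial is a unit. So $u$ is a unit, and it is also the value of $\Phi(\alpha_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $(\theta_g)_{g\in\mathcal M}$ correspond to the class of $G(\alpha_0)(\mathbf 1)$ under Lemma \ref{lem:reverse}. By \eqref{eq:degone} and the formula for $\sigma$, the degree of $\theta_g\in H(T_{p,q})$ is
\[
-(N-1)n-e-2\ct(\mu)+(\sigma+e-\deg g)=(N-1)(d^2-d-n)-\deg g .
\]
For $g\neq1$, Lemma \ref{lem:lower} now forces $\theta_g^{(l)}=0$. So the $\kappa_l$-component of $G(\alpha_0)(\mathbf 1)$ is the image of $\theta_1^{(l)}$. This component is a generator by Proposition \ref{prop:unit}, and hence so is $\theta_1^{(l)}$. We take $\theta=\theta_1$.

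A generator remains nonzero under the specialization $A_\circ\to\k[h^{\pm1}]$. Together with Lemma \ref{lem:lower}, this gives $s_\zeta(T_{p,q})=1+d^2-d-n=d^2-2p+1$.
\end{proof}

\section{The adjunction inequality}

The passage from torus links to arbitrary surfaces follows \cite{MMSW}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:chain}]
Make $\Sigma$ transverse to the exceptional spheres. Suppose that it meets the $j$-th sphere in $p_j$ positive and $q_j$ negative points, and orient the sphere so that $d_j=p_j-q_j\geq0$. Put $n_j=p_j+q_j$.

A tubular neighborhood of the sphere is the blow-up of a 4-ball, and $\Sigma$ meets it in $n_j$ fiber discs. Their boundary is the link $T_{p_j,q_j}$. Remove these neighborhoods, together with neighborhoods of arcs which join them to the incoming boundary and avoid $\Sigma$. We are left with a cobordism
\[
\Sigma'\subset S^3\times[0,1]\quad\text{from}\quad L_0\sqcup T_{p_1,q_1}\sqcup\cdots\sqcup T_{p_k,q_k}\quad\text{to}\quad L_1 .
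\]
Every component of $\Sigma'$ meets $L_1$, and $\chi(\Sigma')=\chi(\Sigma)-\sum_jn_j$.

Choose cycles $\theta_j$ which represent the classes of Theorem \ref{thm:torus}. They have homological degree zero. Define $f(\xi)$ to be the image of $\xi\otimes\theta_1\otimes\cdots\otimes\theta_k$ under the map induced by $\Sigma'$. The degree of $f$ is
\[
(N-1)\Big(\sum_j(d_j^2-d_j-n_j)-\chi(\Sigma)+\sum_jn_j\Big)=(N-1)D(\Sigma).
\]
By \eqref{eq:mono} and Theorem \ref{thm:torus}, $f(\xi)^{(l)}$ is a unit multiple of $\xi^{(l)}$. This remains true after specializing to $\k[h]$, and Theorem \ref{thm:main} follows from the definition of $s_\zeta$.

If $L_0$ and $L_1$ are knots, then all of their colorings are constant, so $f$ is a homotopy equivalence over $A_\circ$. In this case $\Sigma'$ is connected. Choose an arc in $\Sigma'$ between the base points, and make it vertical by an isotopy. Then $\Sigma'$ has a movie which avoids the base point, and $f$ commutes with the dot there.
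\end{proof}

Let $K$ be a knot. The homology of $C(K)\otimes_A\k[h]$ modulo torsion is a graded free $\k[h]$-module of rank $N$. Let $j_1(K)\leq\cdots\leq j_N(K)$ be the degrees of its generators. If we also set the dot at the base point equal to $\zeta_lh$, we get a module of rank one, whose generator has some degree $\tilde\jmath_l(K)$. Up to normalization, these are the unreduced and reduced invariants of \cite{LL}.

\begin{corollary}\label{cor:LL}
Let $\Sigma$ be a connected cobordism between knots $K_0$ and $K_1$ in $(S^3\times[0,1])\#^k\CPb$. If $j$ is any of the invariants $j_i$ or $\tilde\jmath_l$, then
\[
j(K_1)\leq j(K_0)+(N-1)D(\Sigma).
\]
\end{corollary}

\begin{proof}
In each case $f$ induces an injective map of degree $(N-1)D(\Sigma)$ between graded free $\k[h]$-modules of equal rank. The first $i$ generators of the source go to $i$ independent elements. So the target has at least $i$ generators whose degrees do not exceed the largest degree of these elements.
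\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gluck}]
Let $U$ be the unknot. The disc gives an annulus from $U$ to $K$ in $(S^3\times[0,1])\#X$. Turning it over gives an annulus from $K$ to $U$ in $(S^3\times[0,1])\#\overline X$. Take connected sums with $\#^k\CPb$ away from the annuli. By the two hypotheses on $X$, both ambient manifolds become $(S^3\times[0,1])\#^k\CPb$. Both annuli are null-homologous, so $D=0$ for each.

Theorem \ref{thm:chain} provides maps $C(U)\to C(K)\to C(U)$ of degree zero which commute with the dot and are equivalences over $A_\circ$. The module $C(U)$ is generated under the dot by its part of lowest degree, which is $\Z$. So the composite is multiplication by an integer. This integer is invertible in $A_\circ$, hence equals $\pm1$. Therefore $C(U)$ splits off from $C(K)$, and the complement is contractible over $A_\circ$. Finally, Theorem \ref{thm:main} applied to the two annuli gives $s_\zeta(K)=s_\zeta(U)=0$.
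\end{proof}

\end{document}
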